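# Homogenization with a large Gaussian potential from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal proved homogenization with rates, and Gaussian fluctuations, for the equation $\partial_tu+(-\Delta)^{m/2}u=Vu$ with a large, rapidly oscillating Gaussian potential $V$ in dimension $d\ge m$. His proof classifies and sums Feynman graphs. We give a short proof without graphs, for all $m>0$ and all $d\ge m$. An energy estimate with a decreasing geometric weight on the Wiener chaoses gives existence and the rates. The Gaussian Poincaré inequality then gives the fluctuations. The time interval obtained is at least four times as long as the original one.

## 1. Statement and background

Let $m>0$, $d\ge m$ and $P=(-\Delta)^{m/2}$. Let $q$ be a real, centered, stationary Gaussian field on $\mathbb R^d$ with bounded, integrable covariance
$$R(x)=\int e^{ik\cdot x}\hat R(k)\,dk .$$
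Then $\hat R$ is nonnegative, even, integrable, bounded and continuous. For all other functions we write $\hat\phi(\xi)=\int e^{-i\xi\cdot x}\phi\,dx$ and $(\phi,\varphi)=\int\phi\varphi\,dx$.

Put $L=1$ if $d>m$, and $L=|\ln\varepsilon|$ if $d=m$. We study
$$\partial_tu_\varepsilon+Pu_\varepsilon=Vu_\varepsilon,\qquad u_\varepsilon(0)=u_0\in L^2(\mathbb R^d),\qquad V(x)=(\varepsilon^mL)^{-1/2}q(x/\varepsilon).\tag{1}$$
As in [1], the solution is the Duhamel series $u_\varepsilon(t)=\mathcal S_tu_0=\sum_{j\ge0}\mathcal S^j_tu_0$, where
$$\mathcal S^0_t=e^{-tP},\qquad \mathcal S^j_t=\int_0^te^{-(t-s)P}\,V\mathcal S^{j-1}_s\,ds .\tag{2}$$

With $c_d=|S^{d-1}|$, define
$$\Phi(y)=\begin{cases}\displaystyle\int\frac{\hat R(k-y)}{|k|^m}\,dk,&d>m,\\[2mm] c_d\hat R(y),&d=m,\end{cases}
\qquad\qquad
\varepsilon^\beta=\begin{cases}|\ln\varepsilon|^{-1},&d=m,\\ \varepsilon^{d-m},&m<d<2m,\\ \varepsilon^m|\ln\varepsilon|,&d=2m,\\ \varepsilon^m,&d>2m,\end{cases}$$
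and
$$\rho=\Phi(0),\qquad\rho_*=\sup\Phi<\infty,\qquad\rho_\varepsilon(\xi)=\Phi(\varepsilon\xi),\qquad r_\varepsilon(\xi)=\frac1L\int\frac{\hat R(k-\varepsilon\xi)}{\varepsilon^m+|k|^m}\,dk .$$
For a bounded function $c$, let $\mathcal G^c_t$ be the Fourier multiplier with symbol $e^{-t(|\xi|^m-c(\xi))}$. The homogenized solution is $u(t)=\mathcal G^\rho_tu_0$. We also use the deterministic approximations
$$\bar u_\varepsilon(t)=\mathcal G_t^{r_\varepsilon}u_0,\qquad \mathfrak u_\varepsilon(t)=\mathcal G_t^{\rho_\varepsilon}u_0 .$$
The second is the one in [1].

**Theorem 1.** *Let $\rho_*T<1$. There are $C,\varepsilon_0>0$ and numbers $\eta_\varepsilon\to0$ such that the following hold for all $\varepsilon<\varepsilon_0$, $0\le t\le T$ and $u_0\in L^2$.*

**(a) Existence and convergence.** *The Duhamel series converges in $C([0,T];L^2(\Omega\times\mathbb R^d))$ to a weak solution of (1), and*
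$$\|u_\varepsilon(t)\|_{L^2(\Omega\times\mathbb R^d)}\le C\|u_0\|_2,\qquad\|(u_\varepsilon-u)(t)\|_{L^2(\Omega\times\mathbb R^d)}\le C\eta_\varepsilon\|u_0\|_2 .$$

**(b) Rates.** *Suppose $\hat R$ is locally $C^\gamma$ with $0\le\gamma\le2$. Then $\eta_\varepsilon\le C(\varepsilon^{\beta/2}+\varepsilon^\gamma)$, and*
$$\|(u_\varepsilon-\bar u_\varepsilon)(t)\|_{L^2(\Omega\times\mathbb R^d)}\le C\varepsilon^{\beta/2}\|u_0\|_2,\qquad\|(\bar u_\varepsilon-u)(t)\|_2\le C(\varepsilon^\gamma+\varepsilon^\beta)\|u_0\|_2 .$$
*If $d>m$ or $\gamma>0$, both bounds also hold with $\mathfrak u_\varepsilon$ in place of $\bar u_\varepsilon$.*

**(c) Fluctuations.** *Let $\hat M\in L^1\cap L^2$, $\nu_\varepsilon=\varepsilon^{d-m}/L$, and $\mathcal M_t=\int_0^t(\mathcal G^\rho_sM)(\mathcal G^\rho_{t-s}u_0)\,ds$. Then*
$$\big\|(u_\varepsilon(t)-\mathbb Eu_\varepsilon(t),M)-(V,\mathcal M_t)\big\|_{L^2(\Omega)}\le C\nu_\varepsilon^{1/2}\eta_\varepsilon\|\hat M\|_1\|u_0\|_2 .\tag{3}$$
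*Consequently $\nu_\varepsilon^{-1/2}(u_\varepsilon(t)-\mathbb Eu_\varepsilon(t),M)$ converges in law to the Wiener integral $\sigma\int\mathcal M_t\,dW$, where $\sigma^2=(2\pi)^d\hat R(0)$.*

### Previous results

Existence, the rates and the limit law are Theorems 1 and 2 of Bal [1]. He proves them for $4\rho_fT<1$. Here $f(|k|)\ge\hat R(k)$ is a nonincreasing majorant, and $\rho_f$ is at least the value of $\rho$ computed from $f$ (see [1, Lemma 2.2]). His proof expands second moments over all pairings and estimates crossing, non-crossing and simple graphs separately. It then analyzes an integral equation for the sum of the simple graphs. Zhang and Bal [17] use the same kind of expansion for the Schrödinger equation.

I know of no other proof in this generality; see the review [2]. Gu and Bal [9, 10] avoid graphs by using the Feynman–Kac formula and a quantitative martingale central limit theorem, and they allow non-Gaussian fields. However, they take $m=2$, $d\ge3$ and an *imaginary* potential, which makes the solution bounded a priori. Bal and Zhang [3] treat an elliptic analogue, also with imaginary potential. Hairer, Pardoux and Piatnitski [12] treat time-dependent potentials in one dimension. The recent papers [4, 8] concern a different scaling, the weakly coupled four-dimensional Anderson Hamiltonian.

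### What is new

The main contribution is the proof. Its core, Section 3, consists of a Cauchy–Schwarz inequality, a Gronwall argument and a one-term corrector. It uses no pairings and does not distinguish between values of $d$ and $m$. The fluctuation theorem needs no further analysis of the equation.

The proof also gives the quantitative bound (3) and a longer time interval. Indeed, the Hardy–Littlewood inequality says that
$$\int f_1(k-y)f_2(k)\,dk\le\int f_1f_2\,dk\tag{4}$$
for nonnegative, radial, nonincreasing $f_1,f_2$. Hence $\rho_*\le\rho_f$, and $\rho_fT<1$ suffices.

Section 6 settles two marginal points in the statement of [1]. First, $T$ can be chosen to depend only on $f$ even if $f$ is not monotone. Second, when $d=m$ and $\gamma=0$, the first bound in (b) is false in general for $\mathfrak u_\varepsilon$, so the restriction in (b) is necessary. Section 6 also treats long-range correlations.

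Several ingredients are borrowed.

- The plane-wave decomposition and its Fock space form are as in Duerinckx and Shirley [6].
- Lemma 2 is a standard type of bound for annihilation operators, akin to the graded sector condition of [16].
- Gubinelli and Perkowski [11] use energy estimates weighted by the chaos order. Time-dependent exponential weights are familiar from analyticity estimates, as in Foias and Temam [7].
- The regularized corrector is the usual one, as in [3, 9].
- Controlling fluctuations by a Poincaré inequality and a dual solution is common in stochastic homogenization; see [5].

## 2. Standard tools

In Sections 2 and 3, $V$ is any real, centered, stationary Gaussian field with covariance $\int e^{ik\cdot x}\mu(dk)$, where $\mu$ is a finite measure. We use three textbook facts about Gaussian spaces; see [13, Chapters 4, 5, 13, 15] and [15, Chapter 2].

**Chaos decomposition.** The space $\mathcal H$ of complex, square-integrable functions of $V$, with norm $\|\cdot\|$, is an orthogonal sum $\bigoplus_{n\ge0}\mathcal H_n$. We write $F=\sum F_n$ accordingly. Each $\mathcal H_n$ is identified isometrically with the symmetric functions in $L^2(\mu^{\otimes n})$, and $V(x)\in\mathcal H_1$ corresponds to $e^{ik\cdot x}$.

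The shift $U_x$ replaces $V$ by $V(\cdot+x)$. It acts on $\mathcal H_n$ as multiplication by $e^{ix\cdot(k_1+\dots+k_n)}$. Multiplication by $V(0)$ equals $a+a^*$, where $a\mathcal H_0=0$ and $a:\mathcal H_{n+1}\to\mathcal H_n$ is the bounded operator
$$(aF)(k_1,\dots,k_n)=\sqrt{n+1}\int F(k_1,\dots,k_n,k)\,\mu(dk).$$

**Nelson's hypercontractivity.** For $p\ge2$,
$$\|F\|_{L^p(\Omega)}^2\le\sum_n(p-1)^n\|F_n\|^2.\tag{5}$$

**Poincaré inequality.** Let $X$ be a finite sum of integrals $\int B(x_1,\dots,x_j)V(x_1)\cdots V(x_j)\,dx$ with $B\in L^1$. Let $\mathsf DX(x)=\delta X/\delta V(x)$ be its derivative, computed by the product rule. Then
$$\operatorname{Var}X\le\mathbb E\int|\widehat{\mathsf DX}(k)|^2\,\mu(dk).\tag{6}$$

We also use that the convolution kernel $\Gamma_t$ of $e^{-tP}$ is integrable for every $m>0$. Indeed $|\Gamma_1(x)|\le C(1+|x|)^{-d-m}$ by [14], and $\|\Gamma_t\|_1=\|\Gamma_1\|_1$ by scaling.

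**Plane waves.** For a bounded measurable map $\Psi:\mathbb R^d\to\mathcal H$ and $\phi\in L^2$, define the random field
$$\operatorname{Op}(\Psi)\phi\,(x)=(2\pi)^{-d}\,U_x\!\int e^{i\xi\cdot x}\hat\phi(\xi)\Psi(\xi)\,d\xi .$$
The integral is taken in the Plancherel sense. For deterministic $\Psi$, this is a Fourier multiplier.

Multiplying the field by $V(x)$ replaces $\Psi$ by $V(0)\Psi$. Translating it by $y$ replaces $\Psi$ by $e^{i\xi\cdot y}U_y\Psi$. Integrating against $\Gamma_t(y)$, we see that $e^{-tP}$ replaces $\Psi$ by $e^{-tP_\xi}\Psi$, where
$$P_\xi=\text{multiplication by }|\xi+k_1+\dots+k_n|^m\text{ on }\mathcal H_n .$$
Hence $\mathcal S^j_t=\operatorname{Op}(\psi^j(t,\cdot))$, where
$$\psi^0(t,\xi)=e^{-t|\xi|^m},\qquad\psi^j(t,\xi)=\int_0^te^{-(t-s)P_\xi}V(0)\psi^{j-1}(s,\xi)\,ds .\tag{7}$$
Each $\psi^j$ is a bounded continuous map from $[0,T]\times\mathbb R^d$ to $\mathcal H_{\le j}=\bigoplus_{n\le j}\mathcal H_n$.

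## 3. The energy estimate

Set
$$r(\xi)=\int\frac{\mu(dk)}{1+|\xi+k|^m},\qquad\delta=\sup_\xi\int\frac{\mu(dk)}{(1+|\xi+k|^m)^2}.$$
Assume that $\sup r\le K$ and $KT<1$. In this section, constants depend only on $K$ and $T$. Fix $\xi$ and write $\Lambda=1+P_\xi$.

**Lemma 2.** *For $F\in\mathcal H_{n+1}$ and $G\in\mathcal H_n$,*
$$\|aF\|^2\le(n+1)K\|\Lambda^{1/2}F\|^2,\qquad\|\Lambda^{-1/2}a^*G\|^2\le(n+1)K\|G\|^2 .$$

*Proof.* Put $\zeta=\xi+k_1+\dots+k_n$. By Cauchy–Schwarz in the last variable,
$$\Big|\int F\,\mu(dk)\Big|^2\le r(\zeta)\int(1+|\zeta+k|^m)|F|^2\,\mu(dk).$$
Integrating in $k_1,\dots,k_n$ gives the first bound. The second is its adjoint. ∎

The growth in $n$ is the only obstacle to an ordinary energy estimate. We overcome it by giving $\mathcal H_n$ a weight $\theta(t)^n$ with $\theta$ decreasing. Differentiating this weight produces a negative term proportional to $n$.

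Choose $T'>T$ and $b>1$ with $b^2KT'<1$. For $0\le t\le T$, define
$$p(t)=\frac{4T'}{2t+T'-T},\qquad\theta(t)=p(t)-1,\qquad\|F\|_{(t)}^2=\sum_n\theta(t)^n\|F_n\|^2 .$$
Let $\langle\cdot,\cdot\rangle_{(t)}$ be the corresponding inner product. We have
$$2<p\le C,\qquad\dot\theta=-\frac{p^2}{2T'},\qquad\frac1{p(s)}+\frac1{p(t-s)}\le\frac12\quad(0\le s\le t\le T).\tag{8}$$
Let $V_N$ be the bounded operator on $\mathcal H_{\le N}$ that multiplies by $V(0)$ and then projects onto $\mathcal H_{\le N}$.

**Lemma 3.** *Let $z\in\mathbb C$ with $|z|\le b$. Suppose $w\in C^1([0,T];\mathcal H_{\le N})$ takes values in the domain of $P_\xi$ and solves*
$$\dot w+P_\xi w=zV_Nw+g+h$$
*with $g,h\in C([0,T];\mathcal H_{\le N})$. Then*
$$\sup_{t\le T}\|w(t)\|_{(t)}\le C\Big[\|w(0)\|_{(0)}+\int_0^T\|g\|_{(t)}\,dt+\Big(\int_0^T\|\Lambda^{-1/2}h\|_{(t)}^2\,dt\Big)^{1/2}\Big].$$

*Proof.* Put
$$E=\|w\|_{(t)}^2,\qquad I=\|\Lambda^{1/2}w\|_{(t)}^2,\qquad Q=\sum_n(n+1)\theta^{n-1}\|w_n\|^2 .$$
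By Lemma 2 and Cauchy–Schwarz in $n$,
$$\begin{aligned}|\langle V_Nw,w\rangle_{(t)}|&\le\sum_n(\theta^n+\theta^{n+1})\,|\langle aw_{n+1},w_n\rangle|\\&\le p\sqrt K\sum_n\theta^n\sqrt{n+1}\,\|\Lambda^{1/2}w_{n+1}\|\,\|w_n\|\le p\sqrt{KIQ}.\end{aligned}\tag{9}$$
Differentiating the weights in $E$ contributes $\dot\theta\,(Q-E/\theta)$. Also $\langle P_\xi w,w\rangle_{(t)}=I-E$. Therefore
$$\dot E\le CE-\frac{p^2}{2T'}Q-2I+2bp\sqrt{KIQ}+2\sqrt E\,\|g\|_{(t)}+2\sqrt I\,\|\Lambda^{-1/2}h\|_{(t)} .$$
Now
$$2bp\sqrt{KIQ}\le\frac{p^2}{2T'}Q+2b^2KT'I .$$
The terms in $Q$ cancel. A strictly negative multiple of $I$ remains, because $b^2KT'<1$. Young's inequality then gives
$$\dot E\le CE+2\sqrt E\,\|g\|_{(t)}+C\|\Lambda^{-1/2}h\|_{(t)}^2 .$$
By Gronwall's lemma, $E^*=\sup_{t\le T}E$ satisfies
$$E^*\le C\Big[E(0)+\sqrt{E^*}\int_0^T\|g\|_{(t)}\,dt+\int_0^T\|\Lambda^{-1/2}h\|_{(t)}^2\,dt\Big].$$
This implies the claim. ∎

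**Proposition 4.** *Let $v(t)=e^{-t(|\xi|^m-r(\xi))}$ and $\psi=\sum_j\psi^j$. For all $t\le T$ and all $\xi$,*
$$\|\psi^j(t,\xi)\|_{(t)}\le Cb^{-j},\qquad\|\psi(t,\xi)-v(t)\|_{(t)}\le C\sqrt\delta .\tag{10}$$

*Proof. Convergence of the series.* Let $\psi_{N,z}(t)=e^{t(zV_N-P_\xi)}1$, where $1\in\mathcal H_0$. The operator $V_N$ is bounded and $1$ lies in the domain of $P_\xi$. So Lemma 3 applies with $g=h=0$, and $\|\psi_{N,z}(t)\|_{(t)}\le C$ for $|z|\le b$.

The Duhamel expansion of $\psi_{N,z}(t)$ is an everywhere convergent power series in $z$. By Cauchy's estimate, its $j$th coefficient has $\|\cdot\|_{(t)}$-norm at most $Cb^{-j}$. For $j\le N$ this coefficient is $\psi^j$, because the projection has no effect on the first $N$ steps of (7). This proves the first bound. It also shows that
$$\|\psi(t)-\psi_{N,1}(t)\|_{(t)}\le Cb^{-N}.$$

*The corrector.* Let $\chi=\Lambda^{-1}V(0)\in\mathcal H_1$, that is, $\chi(k)=(1+|\xi+k|^m)^{-1}$. Then
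$$\|\chi\|^2\le\delta,\qquad P_\xi\chi=V(0)-\chi,\qquad V(0)\chi=r(\xi)+a^*\chi .$$
Since $\dot v+|\xi|^mv=rv$, we get for $N\ge2$
$$\begin{aligned}(\partial_t+P_\xi-V_N)(v+v\chi)&=rv+\dot v\chi+v(V(0)-\chi)-vV(0)-v(r+a^*\chi)\\&=(\dot v-v)\chi-v\,a^*\chi .\end{aligned}$$
Apply Lemma 3 to $w=v+v\chi-\psi_{N,1}$, with
$$z=1,\qquad w(0)=\chi,\qquad g=(\dot v-v)\chi,\qquad h=-v\,a^*\chi .$$
The function $v$ is monotone and $0<v\le e^{KT}$, so $\int_0^T|\dot v|\,dt\le e^{KT}$. By Lemma 2, $\|\Lambda^{-1/2}a^*\chi\|^2\le2K\delta$. On $\mathcal H_{\le2}$ we have $\|\cdot\|_{(t)}\le C\|\cdot\|$. Hence $\|w(t)\|_{(t)}\le C\sqrt\delta$, and the same bound holds for $v\chi$. Let $N\to\infty$. ∎

## 4. Deterministic integrals

For the potential in (1), $\mu(dk)=\nu_\varepsilon\hat R(\varepsilon k)\,dk$. A change of variables gives
$$r=r_\varepsilon,\qquad\delta=\sup_y\frac{\varepsilon^m}{L}\int\frac{\hat R(k-y)}{(\varepsilon^m+|k|^m)^2}\,dk .$$
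For a bounded function $c$, write
$$[c]=\sup_\xi\frac{|c(\xi)|}{1+|\xi|^m}.$$
Note that $\varepsilon^m\le C\varepsilon^\beta$ in every dimension.

**Lemma 5.** *Let $\hat R$ be locally $C^\gamma$ with $0\le\gamma\le2$; the case $\gamma=0$ is no restriction. As $\varepsilon\to0$:*

1. *$\sup r_\varepsilon\le\rho_*+o(1)$ and $\delta\le C\varepsilon^\beta$.*
2. *$[r_\varepsilon-\rho_\varepsilon]\to0$. If $d>m$ or $\gamma>0$, then $[r_\varepsilon-\rho_\varepsilon]\le C\varepsilon^\beta$.*
3. *$[\rho_\varepsilon-\rho]\to0$ and $[\rho_\varepsilon-\rho]\le C\varepsilon^{\min(\gamma,m)}$.*

*Proof. Items 1 and 2 for $d>m$.* Clearly $r_\varepsilon\le\rho_\varepsilon\le\rho_*$. Both $\delta$ and $\rho_\varepsilon-r_\varepsilon$ are at most
$$\sup_y\int\frac{\varepsilon^m\hat R(k-y)}{|k|^m(\varepsilon^m+|k|^m)}\,dk .\tag{11}$$
Splitting at $|k|=\varepsilon$ and $|k|=1$ bounds this by
$$c_d\|\hat R\|_\infty\Big(\int_0^\varepsilon s^{d-m-1}ds+\varepsilon^m\int_\varepsilon^1s^{d-2m-1}ds\Big)+\varepsilon^m\|\hat R\|_1\le C\varepsilon^\beta .$$

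*Items 1 and 2 for $d=m$.* By scaling, $\delta\le L^{-1}\|\hat R\|_\infty\int(1+|k|^d)^{-2}dk\le C/L$. The region $|k|>1$ contributes at most $\|\hat R\|_1/L$ to $r_\varepsilon$, and
$$\int_{|k|\le1}\frac{dk}{\varepsilon^d+|k|^d}=\frac{c_d}d\ln(1+\varepsilon^{-d})=c_dL+O(1).$$
Hence $\sup r_\varepsilon\le\rho_*+C/L$. Let $\varpi$ be the modulus of continuity of $\hat R$ on the ball of radius $2$. For $|\varepsilon\xi|\le1$, the same formula gives
$$|r_\varepsilon(\xi)-c_d\hat R(\varepsilon\xi)|\le\frac CL\Big(1+\int_\varepsilon^1\varpi(s)\frac{ds}s\Big).$$
The right side is $o(1)$, and it is $O(1/L)$ if $\gamma>0$. Frequencies with $|\varepsilon\xi|>1$ contribute only $O(\varepsilon^m)$ to $[r_\varepsilon-\rho_\varepsilon]$.

*Item 3.* The function $\Phi$ is even, bounded, continuous and locally $C^\gamma$. This is clear for $d=m$. For $d>m$, write $|k|^{-m}=g_1+g_2$, with $g_1$ integrable and compactly supported, and $g_2$ bounded together with all its derivatives. Then $\Phi=\hat R*g_1+\hat R*g_2$. The first term is bounded and inherits the regularity of $\hat R$. The second is bounded and smooth because $\hat R\in L^1$.

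Boundedness and continuity give $[\rho_\varepsilon-\rho]\to0$. If $\gamma>1$, evenness gives $\nabla\Phi(0)=0$. So for every $\gamma\le2$,
$$|\Phi(y)-\Phi(0)|\le C\min(1,|y|^\gamma)\le C|y|^{\min(\gamma,m)}.$$
Put $y=\varepsilon\xi$ and divide by $1+|\xi|^m$. ∎

## 5. Proof of Theorem 1

Fix $K$ with $\rho_*<K<1/T$. By Lemma 5, Section 3 applies for all small $\varepsilon$. Define
$$\eta_\varepsilon=\varepsilon^{\beta/2}+[r_\varepsilon-\rho].$$
Lemma 5 gives $\eta_\varepsilon\to0$. It also gives $[r_\varepsilon-\rho]\le C(\varepsilon^\gamma+\varepsilon^\beta)$, a bound that is trivial when $\gamma=0$.

For functions $c_1,c_2\le K$ and $t\le T$, the mean value theorem gives
$$\big|e^{-t(|\xi|^m-c_1(\xi))}-e^{-t(|\xi|^m-c_2(\xi))}\big|\le te^{-t|\xi|^m}e^{KT}|c_1(\xi)-c_2(\xi)|\le C[c_1-c_2].\tag{12}$$
Together with (10), this yields
$$\sup_\xi\big\|\psi(t,\xi)-e^{-t(|\xi|^m-\rho)}\big\|_{(t)}\le C\eta_\varepsilon .\tag{13}$$

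We now return to physical space. The shift $U_x$ preserves the Hilbert norm $\|\cdot\|_{(t)}$, which dominates the $L^{p(t)}(\Omega)$ norm by (5). Plancherel's theorem and the triangle inequality therefore give, respectively,
$$\begin{aligned}\|\operatorname{Op}(\Psi)\phi\|_{L^2(\mathbb R^d;L^{p(t)}(\Omega))}&\le\|\phi\|_2\,\sup_\xi\|\Psi(\xi)\|_{(t)},\\
\|\operatorname{Op}(\Psi)\phi\|_{L^\infty(\mathbb R^d;L^{p(t)}(\Omega))}&\le\|\hat\phi\|_1\sup_\xi\|\Psi(\xi)\|_{(t)} .\end{aligned}\tag{14}$$

**Proof of (a).** By (10) and (14), the Duhamel series converges geometrically in $C([0,T];L^2(\Omega\times\mathbb R^d))$. Its sum is $\operatorname{Op}(\psi(t,\cdot))u_0$, so the two bounds follow from (10), (13) and (14).

For a Schwartz function $\varphi$, both $V\varphi$ and $P\varphi$ lie in $L^2(\Omega\times\mathbb R^d)$. We may therefore sum the weak forms of (2) in $L^1(\Omega)$. This gives, almost surely,
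$$(u_\varepsilon(t),\varphi)=(u_0,\varphi)+\int_0^t(u_\varepsilon(s),V\varphi-P\varphi)\,ds .$$
So $u_\varepsilon$ is a weak solution.

**Proof of (b).** The bound on $u_\varepsilon-\bar u_\varepsilon$ follows from (10), (14) and $\delta\le C\varepsilon^\beta$. By (12),
$$\|(\bar u_\varepsilon-u)(t)\|_2\le C[r_\varepsilon-\rho]\,\|u_0\|_2,\qquad\|(\bar u_\varepsilon-\mathfrak u_\varepsilon)(t)\|_2\le C[r_\varepsilon-\rho_\varepsilon]\,\|u_0\|_2 .$$
Lemma 5 gives the remaining assertions.

**Proof of (c).** Since (3) is bilinear, take $u_0$ and $M$ real. By (8), (14) and Hölder's inequality,
$$\|\operatorname{Op}(\Psi)M\cdot\operatorname{Op}(\Psi')u_0\|_{L^2(\Omega\times\mathbb R^d)}\le\|\hat M\|_1\|u_0\|_2\,\sup_\xi\|\Psi\|_{(s)}\,\sup_\xi\|\Psi'\|_{(t-s)} .\tag{15}$$

Let $X_j=(\mathcal S^j_tu_0,M)$. Then $X_0$ is deterministic. For $j\ge1$, we have $X_j=\int B_j\,V(x_1)\cdots V(x_j)\,dx$ with
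$$B_j=\int_{\substack{s_0,\dots,s_j\ge0\\s_0+\dots+s_j=t}}(e^{-s_0P}M)(x_1)\prod_{i=1}^{j-1}\Gamma_{s_i}(x_i-x_{i+1})\;(e^{-s_jP}u_0)(x_j)\,ds_1\cdots ds_j .$$
This kernel is in $L^1$, by Cauchy–Schwarz and Young's convolution inequality.

Differentiation in $V$ removes one factor $V(x_{i+1})$ and cuts the chain at $x_{i+1}=x$. Since $\Gamma_s$ is even, the two pieces are Duhamel terms with initial data $M$ and $u_0$. Thus
$$\mathsf DX_j=\sum_{i+l=j-1}\int_0^t(\mathcal S^i_sM)(\mathcal S^l_{t-s}u_0)\,ds .$$
By (10) and (15), the $(i,l)$ term has norm $O(b^{-i-l})$ in $L^2(\Omega\times\mathbb R^d)$. Hence $\sum_j\mathsf DX_j$ converges in that space to
$$Y=\int_0^t(\mathcal S_sM)(\mathcal S_{t-s}u_0)\,ds .$$
Replace $\mathcal S$ by $\mathcal G^\rho$ in one factor at a time. By (13) and (15),
$$\|Y-\mathcal M_t\|_{L^2(\Omega\times\mathbb R^d)}\le C\eta_\varepsilon\|\hat M\|_1\|u_0\|_2 .$$

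Note that $\mathcal M_t\in L^1\cap L^2$. Apply (6) to $\sum_{j\le J}X_j-(V,\mathcal M_t)$, use $\mu(dk)\le\nu_\varepsilon\|\hat R\|_\infty\,dk$, and let $J\to\infty$. We obtain
$$\operatorname{Var}\big[(u_\varepsilon(t),M)-(V,\mathcal M_t)\big]\le C\nu_\varepsilon\|Y-\mathcal M_t\|^2_{L^2(\Omega\times\mathbb R^d)} .$$
This proves (3).

Finally, $\nu_\varepsilon^{-1/2}(V,\mathcal M_t)$ is a centered Gaussian variable. By dominated convergence, its variance satisfies
$$\int|\widehat{\mathcal M_t}(k)|^2\hat R(\varepsilon k)\,dk\longrightarrow(2\pi)^d\hat R(0)\|\mathcal M_t\|_2^2 .$$
This gives the limit law. The same computation applies to real linear combinations of such variables. So the convergence holds jointly for finitely many triples $(t,u_0,M)$, and in particular for complex data. ∎

## 6. Complements

The proof of Theorem 1 is complete and does not depend on this section.

### 6.1. Majorants that are not monotone

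Monotonicity of $f$ is assumed in [1, Lemma 2.2], but it is not repeated in the theorem there. A time depending only on $f$ exists without it, because *Theorem 1 also holds whenever $2^{m+2}\rho T<1$*, and $\rho\le\rho_f$ for every majorant.

To see this, note that $|k|\le2\max(|\zeta|,|\zeta+k|)$. Hence
$$1\le2^{m/2}\,\frac{(1+|\zeta+k|^m)^{1/2}+(1+|\zeta|^m)^{1/2}}{(1+|k|^m)^{1/2}} .$$
Insert this in the integral for $\langle aF,G\rangle$, with the notation of Lemma 2. Cauchy–Schwarz gives
$$|\langle aF,G\rangle|\le\sqrt{(n+1)2^mr(0)}\,\big(\|\Lambda^{1/2}F\|\,\|G\|+\|F\|\,\|\Lambda^{1/2}G\|\big).$$
Each of the two terms contributes at most $p\sqrt{2^mr(0)IQ}$ to the first sum in (9). So the conclusion of (9) holds with any $K'\ge2^{m+2}r(0)$ in place of $K$.

Smallness of $T$ was used only to absorb (9). Everywhere else, any finite bound on $r_\varepsilon$ and $\rho_\varepsilon$ suffices. Since $r_\varepsilon(0)\to\rho$, the claim follows.

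### 6.2. The case $d=m$, $\gamma=0$

For $d=m$, the proof of [1, Lemma 3.1] assumes $\gamma>0$. Some such assumption is needed for the particular approximation $\mathfrak u_\varepsilon$. Take
$$\hat R(k)=\sum_{j\ge1}j^{-5/4}e^{-4^j|k|^2}.$$
Then $R$ is bounded and integrable. The terms with $2^j\varepsilon\ge1$ show that $\hat R(k)\le\hat R(0)-cL^{-1/4}$ for $|k|\ge\varepsilon$. The computation in Lemma 5 then gives $\rho_\varepsilon(0)-r_\varepsilon(0)\ge c'L^{-1/4}$ for small $\varepsilon$.

Both symbols are continuous, so
$$\|\mathcal G_t^{\rho_\varepsilon}-\mathcal G_t^{r_\varepsilon}\|_{L^2\to L^2}\ge c'tL^{-1/4}.$$
The bound $CL^{-1/2}\|u_0\|_2$ holds for $u_\varepsilon-\bar u_\varepsilon$. It therefore cannot hold for $u_\varepsilon-\mathfrak u_\varepsilon$ with $C$ independent of $u_0$.

### 6.3. Long-range correlations

Sections 2 and 3 did not use integrability of $R$, so they also apply in the setting of [1, Theorem 3]. Let $\hat R(k)=|k|^{-\lambda}\hat S(k)$ with $0<\lambda<d-m$. Assume that $\hat S$ is bounded on the unit ball and continuous at $0$, and that $\hat R$ is integrable and bounded outside that ball. Let $\varepsilon^{\beta'}$ be the rate $\varepsilon^\beta$ computed with $d-\lambda$ in place of $d$. It is at most a constant times Bal's rate $\varepsilon^{\beta-\lambda}$.

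**Theorem 6.** *In this setting $\rho_*<\infty$, and Theorem 1 holds with the following changes.*

- *In (b), no regularity is assumed. The bounds hold for both approximations, with $\beta'$ in place of $\beta$ and $\varepsilon^2$ in place of $\varepsilon^\gamma$. If $d-m-\lambda=2$, read $\varepsilon^2|\ln\varepsilon|$ for $\varepsilon^2$.*
- *In (c), $\nu_\varepsilon=\varepsilon^{d-m-\lambda}$, and $\|\hat M\|_1$ becomes $\|\hat M\|_1+\|M\|_2$. For real data, the limit is centered Gaussian with variance $\hat S(0)\int|\widehat{\mathcal M_t}(k)|^2|k|^{-\lambda}dk$.*

*Proof.* We have $\hat R\le C|k|^{-\lambda}1_{|k|\le1}+\hat R1_{|k|>1}$. The second term is bounded and integrable, and is handled as in Lemma 5. By (4), the contributions of the first term to $\Phi(y)$ and to (11) are largest at $y=0$. There, polar coordinates give the earlier integrals with $d-\lambda$ in place of $d$. So $\rho_*<\infty$, and items 1 and 2 of Lemma 5 hold with $\beta'$.

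For item 3, let $|y|\le1$. By evenness,
$$\Phi(y)-\Phi(0)=\frac12\int\big(|k+y|^{-m}+|k-y|^{-m}-2|k|^{-m}\big)\hat R(k)\,dk .$$
The region $|k|\le2|y|$ contributes $O(|y|^{d-m-\lambda})$, by scaling. Elsewhere the bracket is $O(|y|^2|k|^{-m-2})$. Hence
$$|\Phi(y)-\Phi(0)|\le C(|y|^{d-m-\lambda}+|y|^2),$$
with an extra factor $\ln(e/|y|)$ if $d-m-\lambda=2$. Put $y=\varepsilon\xi$ and divide by $1+|\xi|^m$. This gives $[\rho_\varepsilon-\rho]\le C(\varepsilon^{\beta'}+\varepsilon^2)$, with the stated logarithm in the exceptional case. Parts (a) and (b) follow as before.

For (c), we now have
$$\mu(dk)=\nu_\varepsilon|k|^{-\lambda}\hat S(\varepsilon k)\,dk\le C\nu_\varepsilon(1+|k|^{-\lambda})\,dk .$$
Hence $\int|\hat\phi|^2d\mu\le C\nu_\varepsilon(\|\phi\|_1^2+\|\phi\|_2^2)$. So we need the bounds on $\mathsf DX_j$ and $Y-\mathcal M_t$ in $L^2(\Omega;L^1(\mathbb R^d))$ as well.

Use Minkowski's and Hölder's inequalities, and apply the first bound of (14) to both factors. This shows that (15) holds in that norm, with $\|M\|_2$ in place of $\|\hat M\|_1$. The proof of (3) is then unchanged, and dominated convergence gives the limiting variance. ∎
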